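\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\tpr}{\tilde{\mathbb{P}}}
\newcommand{\tex}{\tilde{\mathbb{E}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Large Deviation Principle for slow-fast systems driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

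\begin{document}
\maketitle

\begin{abstract}
Gailus and Gasteratos established a Large Deviation Principle for multiscale systems whose slow component is perturbed by a small fractional Brownian motion with Hurst index $H>1/2$. We give a short proof of their theorem. After a change of measure, the slow motion solves an ordinary differential equation up to a remainder, which we control by one estimate in an $L^1$-based fractional Sobolev norm. The passage to the limit is then deterministic, and the same argument gives both Laplace bounds. The proof needs no non-degeneracy of the effective diffusion. It also removes the restriction $H>3/4$ for diffusion coefficients that depend on the fast variable.
\end{abstract}

\section{Introduction}

This paper concerns the large deviations, as $\epsilon\to0$, of the slow component $X=X^{\epsilon,\eta}$ of the system
\begin{equation}\label{model}
\left\{\begin{aligned}
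dX_t&=\Big[\tfrac{\sqrt\epsilon}{\sqrt\eta}\,b(Y_t)+c(X_t,Y_t)\Big]dt+\sqrt\epsilon\,\big[\sigma_1(X_t,Y_t)\,dB^H_t+\sigma_2(X_t,Y_t)\,dW_t\big],\\
dY_t&=\tfrac1\eta\Big[f(Y_t)+\tfrac{\sqrt\eta}{\sqrt\epsilon}\,g(X_t,Y_t)\Big]dt+\tfrac1{\sqrt\eta}\,\tau(Y_t)\,dW_t,\\
X_0&=x_0\in\R^m,\qquad Y_0=y_0\in\R^{d-m},
\end{aligned}\right.
\end{equation}
on a fixed interval $[0,T]$. The noise consists of a $k$-dimensional fractional Brownian motion (fBm) $B^H$ with $H\in(1/2,1)$ and an independent $\ell$-dimensional Brownian motion $W$. Integrals against $B^H$ are Young integrals and those against $W$ are It\^o integrals. The fast time scale $\eta=\eta(\epsilon)$ satisfies $\eta/\epsilon\to0$.

For $H=1/2$, Dupuis and Spiliopoulos \cite{DS} and Spiliopoulos \cite{Sp} studied such problems by the weak convergence method \cite{DE}, using occupation measures and viable pairs. The Large Deviation Principle (LDP) for \eqref{model} is due to Gailus and Gasteratos \cite[Theorem 3.2]{GG}. Bourguin, Dang and Spiliopoulos \cite{BDS} obtained moderate deviations by a related method, and Hairer and Li \cite{HL} proved an averaging principle for a fully dependent coefficient $\sigma_1$. Inahama, Xu and Yang \cite{IXY} and, recently, W.~Xu \cite{Xu} proved LDPs by Khasminskii's time discretization. They allow the fast coefficients to depend on the slow variable, but they take $b=\sigma_2=0$ and $\sigma_1$ independent of $y$, so their results do not cover \eqref{model}.

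The proof in \cite{GG} has three substantial parts. Tightness of the controlled slow motion is derived from moment bounds in the space $W^{\alpha,\infty}_0$. Limit points are identified by integrating a singular kernel against products of occupation measures. The lower bound is then proved in two cases: when $b=\sigma_2=0$, and when a non-degeneracy condition allows one to invert a non-local effective diffusivity operator. We replace these parts as follows.

\begin{enumerate}
\item \emph{Time increments are measured in $L^1$.} The increments of $Y$ over a lag $\rho$ then have size $1\wedge\sqrt{\rho/\eta}$, as one reads directly from its equation. Young integration is bounded in the corresponding Sobolev norm, so the small fractional integral can be absorbed into the left-hand side of a single inequality.
\item \emph{The limit is taken path by path.} The fractional control enters through a compact operator, so its weak limit is all that matters. The Brownian control has a two-scale limit, given by the Riesz representation theorem. Gr\"onwall's inequality then gives convergence of the slow motion, without a tightness argument for it.
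\item \emph{Controls change the measure and leave the process fixed.} Any bounded continuous feedback $v(t,Y_t)$ is then admissible. The lower bound follows from the same limit as the upper bound, and nothing has to be inverted.
\end{enumerate}

The tools are classical. The change-of-measure form of the Bou\'e--Dupuis formula \cite{BD} goes back to F\"ollmer \cite{Fo}; see also Lehec \cite{Le}. Two-scale convergence and its compactness theorem are due to Nguetseng \cite{Ng} and Allaire \cite{Al}. The $L^1$-based norm was used for Young integrands by Nualart and R\u{a}\c{s}canu \cite{NR}. Weak compactness of balls of controls is the device of Budhiraja and Dupuis \cite{BuD}, and we follow \cite{IXY} in working with the Brownian motion that generates $B^H$. From \cite{DS,GG} we keep the Poisson corrector, the use of the generator to identify the invariant measure, and the feedback form of the rate function.

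Section \ref{prelim} contains preliminaries and assumptions, and Section \ref{results} the variational formula and the theorem. The estimates are in Section \ref{estimates} and the passage to the limit is in Section \ref{limits}. We prove the theorem in Section \ref{proofsec} and conclude in Section \ref{concl}.

\section{Notation, assumptions and preliminaries}\label{prelim}

Set $\X=\R^m$, $\Y=\R^{d-m}$, $\U_1=\R^k$ and $\U_2=\R^\ell$. The norm of $L^p[0,T]$ is $\|\cdot\|_p$, and $[\,\cdot\,]_{C^\lambda}$ is the $\lambda$-H\"older seminorm. Constants denoted by $C$ or implied by $\lesssim$ are deterministic and independent of $\epsilon$.

\subsection{Young integration}

Fix $\alpha\in(1-H,1/2)$, to be specified in Condition \ref{Cscale}, and $\lambda\in(1-\alpha,H)$. For a continuous path $A$ put
\[
w(A,\rho)=\int_0^{T-\rho}|A_{t+\rho}-A_t|\,dt,\qquad
[A]_\alpha=\int_0^T\frac{w(A,\rho)}{\rho^{1+\alpha}}\,d\rho,\qquad
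\|A\|_*=\|A\|_\infty+[A]_\alpha .
\]
For an integrable function $a$, Fubini's theorem gives
\begin{equation}\label{leb}
w\Big(\int_0^\cdot a_s\,ds,\rho\Big)\le\rho\|a\|_1,\qquad\text{and hence}\qquad\Big\|\int_0^\cdot a_s\,ds\Big\|_*\lesssim\|a\|_1 .
\end{equation}
Let $Z$ be $\lambda$-H\"older and let $A$ be H\"older of some order larger than $\alpha$. Z\"ahle's fractional integration by parts \cite{Za} gives the standard bound (see \cite{NR})
\begin{equation}\label{zahle}
\Big|\int_s^tA\,dZ\Big|\lesssim[Z]_{C^\lambda}\int_s^t\bigg(\frac{|A_r|}{(r-s)^\alpha}+\int_s^r\frac{|A_r-A_q|}{(r-q)^{1+\alpha}}\,dq\bigg)dr,\qquad 0\le s<t\le T.
\end{equation}

\begin{lem}\label{young}
For such $A$ and $Z$ we have $\|\int_0^\cdot A\,dZ\|_*\lesssim[Z]_{C^\lambda}\|A\|_*$.
\end{lem}

\begin{proof}
Let $I=\int_0^\cdot A\,dZ$ and $a_r=\int_0^r|A_r-A_q|(r-q)^{-1-\alpha}dq$, so that $\|a\|_1=[A]_\alpha$. By \eqref{zahle},
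\[
|I_t-I_s|\lesssim[Z]_{C^\lambda}\Big(\|A\|_\infty(t-s)^{1-\alpha}+\int_s^ta_r\,dr\Big).
\]
This bounds $\|I\|_\infty$. With \eqref{leb} it also gives $w(I,\rho)\lesssim[Z]_{C^\lambda}\|A\|_*\,\rho^{1-\alpha}$, which bounds $[I]_\alpha$ because $2\alpha<1$.
\end{proof}

\subsection{Fractional Brownian motion}

For $0<s<t$ let
\[
\kappa(t,s)=\frac{c_H}{\Gamma(H-\frac12)}\Big(\frac ts\Big)^{H-\frac12}(t-s)^{H-\frac32},\qquad
c_H^2=\frac{2H\,\Gamma(\frac32-H)\Gamma(H+\frac12)}{\Gamma(2-2H)},
\]
and set $\dot K_Hu(t)=\int_0^t\kappa(t,s)u(s)\,ds$. We use two facts from \cite[Section 5.1.3]{Nu}. First, there is a Brownian motion $B$, generating the same filtration as $B^H$, such that
\begin{equation}\label{volterra}
B^H_t=\int_0^t\Big(\int_s^t\kappa(r,s)\,dr\Big)dB_s .
\end{equation}
Second, $\int_0^{t\wedge s}\kappa(t,r)\kappa(s,r)\,dr=H(2H-1)|t-s|^{2H-2}$.

\begin{lem}\label{compact}
The operator $\dot K_H$ is compact on $L^2([0,T];\U_1)$.
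\end{lem}

\begin{proof}
Let $\mathcal R$ be the operator with kernel $H(2H-1)|t-s|^{2H-2}$. Since $|t|^{2H-2}$ is locally integrable, Young's convolution inequality shows that $\mathcal R$ is the norm limit of the Hilbert--Schmidt operators obtained by truncating this kernel. So $\mathcal R$ is compact. As $\kappa\ge0$, the second fact above and Tonelli's theorem show that $\dot K_H$ is bounded and that $\dot K_H\dot K_H^*=\mathcal R$. Hence $\dot K_H$ is compact.
\end{proof}

\subsection{Assumptions}

\begin{cond}\label{Cfast}
The functions $f,\tau$ are Lipschitz, $\tau$ is bounded, $\tau\tau^T$ is uniformly non-degenerate, and $\langle f(y),y\rangle\le C-c_0|y|^2$ for some $c_0>0$. The function $g$ is Borel and $|g(x,y)|\le C(1+|y|)$.
\end{cond}

It is classical (see e.g.\ \cite{PV}) that the diffusion with generator
\[
\gen\varphi=\nabla\varphi\,f+\tfrac12\operatorname{tr}\big(\tau\tau^TD^2\varphi\big)
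\]
then has a unique invariant probability measure $\mu$, and that $\mu$ has a finite second moment. A bar denotes integration in $y$ against $\mu$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability measure $\nu$ on $\Y$ with $\int\gen\varphi\,d\nu=0$ for all $\varphi\in C^2_c(\Y)$ is invariant, and so equals $\mu$.

\begin{cond}\label{Cslow}
The functions $c,\sigma_1,\sigma_2$ are Lipschitz, and $\sigma_1,\sigma_2$ are bounded. The equation $\gen\Psi=-b$ has a solution $\Psi\in C^2(\Y;\X)$ with bounded gradient.
\end{cond}

\begin{cond}\label{Cg}
The function $(x,y)\mapsto\nabla\Psi(y)g(x,y)$ is continuous, and it is Lipschitz in $x$ with constant at most $C(1+|y|)$.
\end{cond}

\begin{cond}\label{Cscale}
We have $\delta:=\sqrt{\eta/\epsilon}\to0$ as $\epsilon\to0$, and one of the following holds:
\begin{itemize}
\item[(i)] $\sqrt\epsilon\,\eta^{-\alpha}\to0$ for some $\alpha\in(1-H,1/2)$;
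\item[(ii)] $\sigma_1$ does not depend on $y$. In this case $\alpha\in(1-H,1/2)$ is arbitrary.
\end{itemize}
\end{cond}

\begin{cond}\label{Csol}
For each $\epsilon$, the system \eqref{model} has a unique strong solution.
\end{cond}

As usual, a solution is understood to have H\"older paths of some order larger than $1-H$, so that the Young integral exists. The equations then show that its paths are H\"older of every order below $1/2$. Since the solution is strong, we may and do work with the augmented filtration of the Brownian motion $\mathbf W=(B,W)$.

\begin{rem}
Conditions 1--3 of \cite{GG} imply Condition \ref{Cfast}. Their Conditions 4 and 7, with the boundedness of $\sigma_1$ assumed in their theorem, imply Condition \ref{Cslow}. Their Condition 6(i) requires $H>3/4$ and $\sqrt\epsilon\,\eta^{-\beta}\to0$ for some $\beta\in(2(1-H),1/2)$, so it gives Condition \ref{Cscale}(i) with $\alpha=\beta$. Their Condition 6(ii) gives Condition \ref{Cscale}(ii), and their Condition 8 is Condition \ref{Csol}.
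\end{rem}

\begin{rem}\label{grem}
Condition \ref{Cg} holds if $g$ is Lipschitz, and for every $g$ if $b=0$. It is missing from the list of hypotheses in \cite{GG}, but it is assumed there tacitly: the proofs of Lemmas 5.3, 6.2 and 6.4 of that paper use the Lipschitz continuity of $\nabla\Psi g$.

Without some such condition the statement is false. In dimension one, take $b(y)=y$, $f(y)=-y$, $\tau=\sigma_2=1$, $c=\sigma_1=0$, $x_0=0$ and $g=\one_{\{x\ne0\}}$, so that $\Psi(y)=y$. Any solution has $\langle X\rangle_t=\epsilon t$ and therefore spends no time at $x=0$. Thus the system is equivalent to the linear one with $g\equiv1$, whose rate function vanishes only at the path $\phi_t=t$. Yet formula \eqref{ratefun} below, with $g=\one_{\{x\neq0\}}$, vanishes at $\phi\equiv0$. So \eqref{laplace} fails for $h(\phi)=\|\phi\|_\infty\wedge1$.
\end{rem}

\section{Change of measure and main result}\label{results}

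Let $a=(u,v)$ be a progressively measurable process in $\U_1\times\U_2$ with $\|a\|_2<\infty$ almost surely, and set
\[
D_t=\exp\Big(\frac1{\sqrt\epsilon}\int_0^ta\cdot d\mathbf W-\frac1{2\epsilon}\int_0^t|a|^2ds\Big),\qquad d\tpr=D_T\,d\pr .
\]
We call $a$ a \emph{control} if $D$ is a martingale and $\tex\|a\|_2^2<\infty$, where $\tex$ is the expectation under $\tpr$. Every bounded progressively measurable process is a control. By Girsanov's theorem, $\tilde{\mathbf W}=(\tilde B,\tilde W)=\mathbf W-\epsilon^{-1/2}\int_0^\cdot a\,ds$ is a Brownian motion under $\tpr$. By \eqref{volterra},
\begin{equation}\label{shift}
\sqrt\epsilon\,dB^H=\sqrt\epsilon\,d\tilde B^H+\dot K_Hu\,dt,\qquad\sqrt\epsilon\,dW=\sqrt\epsilon\,d\tilde W+v\,dt,
\end{equation}
where $\tilde B^H$ is the $\tpr$-fBm built from $\tilde B$. We include the proof of the following known formula \cite{Fo,BD,Le}.

\begin{lem}\label{variational}
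For every bounded continuous $h:C([0,T];\X)\to\R$,
\[
V_\epsilon:=-\epsilon\log\ex\,e^{-h(X)/\epsilon}=\min_{a}\ \tex\big[\tfrac12\|a\|_2^2+h(X)\big],
\]
where the minimum is over all controls and is attained.
\end{lem}

\begin{proof}
We have $\epsilon\log D_T=\sqrt\epsilon\int_0^Ta\cdot d\tilde{\mathbf W}+\frac12\|a\|_2^2$. So Jensen's inequality gives
\[
\tex\big[\tfrac12\|a\|_2^2+h(X)\big]=-\epsilon\,\tex\log\big(e^{-h(X)/\epsilon}/D_T\big)\ge V_\epsilon,
\]
with equality if $D_T=e^{(V_\epsilon-h(X))/\epsilon}$. The martingale $D$ with this terminal value starts at $1$ and is bounded above and away from zero. By It\^o's representation theorem, $dD=Z\cdot d\mathbf W$ with $\ex\|Z\|_2^2<\infty$. Hence $D$ arises from the control $a=\sqrt\epsilon\,Z/D$.
\end{proof}

The effective coefficients are
\[
F(x,y)=c(x,y)+\nabla\Psi(y)g(x,y),\qquad Q(x,y)=\nabla\Psi(y)\tau(y)+\sigma_2(x,y).
\]
The function $F$ is continuous, has linear growth, and is Lipschitz in $x$ with constant $C(1+|y|)$. The function $Q$ is bounded, continuous, and Lipschitz in $x$ uniformly in $y$. We recall from \cite{GG} the measures that define the rate function.

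\begin{dfn}\label{viable}
A measure $P$ on $[0,T]\times\U_1\times\U_2\times\Y$ is \emph{viable} for $\phi\in C([0,T];\X)$ if it has finite second moments, it has the form $\Theta(du_1du_2\,|\,y,s)\,\mu(dy)\,ds$ for a stochastic kernel $\Theta$, and for all $t\in[0,T]$
\begin{equation}\label{viableeq}
\phi_t=x_0+\int_{\{s\le t\}}\big[F(\phi_s,y)+\sigma_1(\phi_s,y)k_P(s)+Q(\phi_s,y)u_2\big]\,dP(s,u_1,u_2,y),
\end{equation}
where $k_P(s)=\int_{\{r<s\}}\kappa(s,r)u_1\,dP(r,u_1,u_2,y)$.
\end{dfn}

\begin{thm}[cf.\ {\cite[Theorem 3.2]{GG}}]\label{main}
Let $H\in(1/2,1)$ and assume Conditions \ref{Cfast}--\ref{Csol}. With $\inf\varnothing=\infty$, set
\begin{equation}\label{ratefun}
S_{x_0}(\phi)=\inf\Big\{\frac12\int\big(|u_1|^2+|u_2|^2\big)\,dP\ :\ P\text{ is viable for }\phi\Big\}.
\end{equation}
Then $S_{x_0}$ has compact sublevel sets in $C([0,T];\X)$, and for every bounded continuous function $h$ on this space,
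\begin{equation}\label{laplace}
\lim_{\epsilon\to0}\epsilon\log\ex\,e^{-h(X^{\epsilon,\eta})/\epsilon}=-\inf_{\phi}\big[S_{x_0}(\phi)+h(\phi)\big].
\end{equation}
Consequently $\{X^{\epsilon,\eta}\}$ satisfies the LDP in $C([0,T];\X)$ with rate function $S_{x_0}$.
\end{thm}

The last assertion follows from the first two, because a Laplace Principle whose rate function has compact sublevel sets implies the LDP \cite[Theorem 1.2.3]{DE}.

\section{Estimates for the controlled dynamics}\label{estimates}

In this section $\epsilon\to0$ along a sequence, and for each $\epsilon$ we are given a control $a=(u,v)$. We assume that these controls have \emph{bounded cost}, meaning that $\sup_\epsilon\tex\|a\|_2^2<\infty$. For paths $y,u,v$, define the vector field
\begin{equation}\label{G}
G_t(x;y,u,v)=F(x,y_t)+\sigma_1(x,y_t)\dot K_Hu(t)+Q(x,y_t)v_t .
\end{equation}

\begin{prop}\label{remainder}
We have
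\begin{equation}\label{ode}
X_t=x_0+\int_0^tG_s(X_s;Y,u,v)\,ds+R_t,
\end{equation}
where $\tpr(\|R\|_\infty>r)\to0$ for every $r>0$.
\end{prop}

The proof is given after a lemma on the fast motion. Let $p_t=g(X_t,Y_t)+\tau(Y_t)v_t$, so that $|p_t|\lesssim1+|Y_t|+|v_t|$. By \eqref{model}, \eqref{shift} and It\^o's formula, every $\varphi\in C^2(\Y)$ satisfies
\begin{equation}\label{ito}
\eta\,d\varphi(Y)=\big[\gen\varphi(Y)+\delta\,\nabla\varphi(Y)p\big]dt+\sqrt\eta\,\nabla\varphi(Y)\tau(Y)\,d\tilde W .
\end{equation}

\begin{lem}\label{fast}
For small $\epsilon$ the following hold.
\begin{itemize}
\item[(i)] $\eta\|Y\|_\infty^2+\|Y\|_2^2\le C+\xi_\epsilon$, where $\xi_\epsilon\ge0$ and $\tex\,\xi_\epsilon\to0$.
\item[(ii)] $\tex[Y]_\alpha\lesssim\eta^{-\alpha}$.
\item[(iii)] $\tex\|\int_0^\cdot\gen\varphi(Y_s)\,ds\|_\infty\to0$ for every $\varphi\in C_c^2(\Y)$.
\end{itemize}
\end{lem}

\begin{proof}
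(i) Take $\varphi(y)=|y|^2$ in \eqref{ito}. We have $\gen\varphi\le C-2c_0|y|^2$ and $|Y||p|\lesssim1+|Y|^2+|v|^2$. So, once $\delta$ is small,
\[
\eta|Y_t|^2+c_0\int_0^t|Y_s|^2ds\le C+C\delta\|v\|_2^2+M_t,\qquad M_t=2\sqrt\eta\int_0^t\langle Y,\tau(Y)\,d\tilde W\rangle .
\]
Localizing $M$ and taking expectations gives $\tex\|Y\|_2^2\lesssim1$. Doob's inequality then gives $\tex\|M\|_\infty\lesssim\sqrt\eta$. Take $\xi_\epsilon=C(\delta\|v\|_2^2+\|M\|_\infty)$.

(ii) For every $\rho$ we have $\tex\,w(Y,\rho)\le2\tex\|Y\|_1\lesssim1$. For $\rho\le\eta$, use \eqref{ito} with $\varphi(y)=y$, together with \eqref{leb} and the It\^o isometry:
\[
\tex\,w(Y,\rho)\lesssim\frac\rho\eta\,\tex\|f(Y)+\delta p\|_1+\sqrt{\rho/\eta}\lesssim\sqrt{\rho/\eta}.
\]
Since $0<\alpha<1/2$, we obtain $\tex[Y]_\alpha\lesssim\int_0^\infty\rho^{-1-\alpha}\big(1\wedge\sqrt{\rho/\eta}\big)d\rho=C\eta^{-\alpha}$.

(iii) By \eqref{ito} and Doob's inequality, the expectation is $O(\eta+\delta+\sqrt\eta)$.
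\end{proof}

\begin{proof}[Proof of Proposition \ref{remainder}]
Take $\varphi=\Psi$ in \eqref{ito} and divide by $\delta$. This gives
\[
\tfrac{\sqrt\epsilon}{\sqrt\eta}\,b(Y)\,dt=\nabla\Psi(Y)p\,dt+\sqrt\epsilon\,\nabla\Psi(Y)\tau(Y)\,d\tilde W-\sqrt{\epsilon\eta}\,d\Psi(Y).
\]
Substituting this and \eqref{shift} into \eqref{model}, we obtain \eqref{ode} with
\[
R=R^0+\sqrt\epsilon\int_0^\cdot\sigma_1(X,Y)\,d\tilde B^H,\qquad
R^0=\sqrt\epsilon\int_0^\cdot Q(X,Y)\,d\tilde W-\sqrt{\epsilon\eta}\,\big[\Psi(Y)-\Psi(y_0)\big].
\]
The paths of $R$ are H\"older of every order below $1/2$, so $\|R\|_*<\infty$ almost surely.

Since $Q$ is bounded, $I=\int_0^\cdot Q(X,Y)\,d\tilde W$ satisfies $\tex\|I\|_\infty\lesssim1$ and $\tex\,w(I,\rho)\lesssim\sqrt\rho$. Hence $\tex\|I\|_*\lesssim1$. Since $\Psi$ is Lipschitz, Lemma \ref{fast}(i) and (ii) now give
\begin{equation}\label{R0}
\tex\|R^0\|_*\lesssim\sqrt\epsilon+\sqrt{\epsilon\eta}\,\big(\eta^{-1/2}+\eta^{-\alpha}\big)\lesssim\sqrt\epsilon .
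\end{equation}

Next let $N_t=1+|Y_t|+|\dot K_Hu(t)|+|v_t|$. Then $\tex\|N\|_1\lesssim1$ and $|G_t(x;Y,u,v)|\lesssim N_t+|x|$. Gr\"onwall's inequality in \eqref{ode} gives $\|X\|_\infty\lesssim\|N\|_1+\|R\|_\infty$. Using \eqref{ode} again, with \eqref{leb}, we get $\|X\|_*\lesssim\|N\|_1+\|R\|_*$.

Put $\chi=1$ under Condition \ref{Cscale}(i) and $\chi=0$ under Condition \ref{Cscale}(ii). As $\sigma_1$ is bounded and Lipschitz, $\|\sigma_1(X,Y)\|_*\lesssim1+[X]_\alpha+\chi[Y]_\alpha$. Lemma \ref{young} therefore yields a constant $C_1$ such that
\begin{equation}\label{absorb}
\|R\|_*\le\|R^0\|_*+C_1\sqrt\epsilon\,[\tilde B^H]_{C^\lambda}\big(\|N\|_1+\chi[Y]_\alpha+\|R\|_*\big).
\end{equation}
Under $\tpr$, the variable $[\tilde B^H]_{C^\lambda}$ is finite and its law does not depend on $\epsilon$. So, with probability tending to one, $C_1\sqrt\epsilon\,[\tilde B^H]_{C^\lambda}\le1/2$ and hence
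\[
\|R\|_*\le2\|R^0\|_*+2C_1[\tilde B^H]_{C^\lambda}\cdot\sqrt\epsilon\,\big(\|N\|_1+\chi[Y]_\alpha\big).
\]
The right-hand side tends to zero in probability, by \eqref{R0} and because
\[
\sqrt\epsilon\;\tex\big(\|N\|_1+\chi[Y]_\alpha\big)\lesssim\sqrt\epsilon+\chi\sqrt\epsilon\,\eta^{-\alpha}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Limiting behavior of the controlled dynamics}\label{limits}

Let $\pi=dt\otimes\mu$ on $[0,T]\times\Y$. By a \emph{test function} we mean a bounded Borel function on $[0,T]\times\Y$ that is continuous $\pi$-almost everywhere.

\begin{dfn}\label{twoscale}
A sequence of continuous paths $y^n:[0,T]\to\Y$ is \emph{equidistributed} if it is bounded in $L^2$ and
\begin{equation}\label{equi}
\int_0^T\psi(t,y^n_t)\,dt\longrightarrow\int\psi\,d\pi
\end{equation}
for every bounded uniformly continuous $\psi$. Given such a sequence, a bounded sequence $v^n$ in $L^2([0,T];\U_2)$ \emph{two-scale converges} to $v\in L^2(\pi;\U_2)$ if, for all $\U_2$-valued test functions $\psi$,
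\[
\int_0^T\psi(t,y^n_t)\cdot v^n_t\,dt\longrightarrow\int\psi\cdot v\,d\pi .
\]
\end{dfn}

By the Portmanteau theorem, \eqref{equi} extends to all test functions. By truncation and the $L^2$ bound on $y^n$, it extends further to all $\pi$-almost everywhere continuous Borel functions with $|\psi(t,y)|\lesssim1+|y|$.

Consider a sequence $\epsilon_n\to0$ and controls $a^n=(u^n,v^n)$ of bounded cost, with associated measures $\tpr_n$ and processes $X^n,Y^n,R^n$. We place them on one probability space by taking $\mathbf P=\bigotimes_n\tpr_n$ and letting the objects with index $n$ depend on the $n$-th coordinate.

\begin{lem}\label{subseq}
There is a subsequence along which, $\mathbf P$-almost surely, $\|R^n\|_\infty\to0$ and $(Y^n)$ is equidistributed.
\end{lem}

\begin{proof}
Since $C_0(\Y)$ is separable, there is a countable set $\mathcal D\subset C_c^2(\Y)$ such that $\gen\mathcal D$ is dense in $\gen C_c^2(\Y)$ for the uniform norm. By Proposition \ref{remainder} and Lemma \ref{fast}, each of the countably many sequences
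\[
\|R^n\|_\infty,\qquad\xi_{\epsilon_n},\qquad\Big\|\int_0^\cdot\gen\varphi(Y^n_s)\,ds\Big\|_\infty\quad(\varphi\in\mathcal D)
\]
tends to zero in probability. Along a diagonal subsequence they all tend to zero almost surely. Fix an outcome for which they do.

By Lemma \ref{fast}(i), $(Y^n)$ is bounded in $L^2$. So for each $t>0$ the probability measures $\nu^n_t(A)=\frac1t\int_0^t\one_A(Y^n_s)\,ds$ are relatively compact. Every limit point annihilates $\gen\mathcal D$, hence $\gen C_c^2(\Y)$, and therefore equals $\mu$. This proves \eqref{equi} for $\psi(s,y)=\one_{[0,t]}(s)\varphi(y)$ with $\varphi\in C_b(\Y)$. Every bounded uniformly continuous function is a uniform limit of linear combinations of these.
\end{proof}

The rest of this section is deterministic. The next lemma adapts the compactness theorem of \cite{Ng,Al} to our setting.

\begin{lem}\label{riesz}
Let $(y^n)$ be equidistributed and let $\|v^n\|_2\to r<\infty$. Then a subsequence of $(v^n)$ two-scale converges to some $v$ with $\|v\|_{L^2(\pi)}\le r$.
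\end{lem}

\begin{proof}
Let $\Lambda_n\psi=\int_0^T\psi(t,y^n_t)\cdot v^n_t\,dt$. The Cauchy--Schwarz inequality and \eqref{equi}, applied to $|\psi|^2$, give
\begin{equation}\label{CS}
\limsup_n|\Lambda_n\psi|\le r\|\psi\|_{L^2(\pi)}
\end{equation}
for every test function $\psi$. Choose test functions $\psi_1,\psi_2,\dots$ that are dense in $L^2(\pi;\U_2)$, and a subsequence along which every $\Lambda_n\psi_j$ converges. Applying \eqref{CS} to $\psi-\psi_j$ shows that $\Lambda_n\psi$ is then a Cauchy sequence for every test function $\psi$. By \eqref{CS}, the limit extends to a linear functional of norm at most $r$ on $L^2(\pi;\U_2)$. The Riesz representation theorem provides $v$.
\end{proof}

Let $\h=L^2([0,T];\U_1)\oplus L^2(\pi;\U_2)$. For $(u,v)\in\h$ define
\[
\bar G_t(x;u,v)=\bar F(x)+\bar\sigma_1(x)\dot K_Hu(t)+\int_\Y Q(x,y)v(t,y)\,\mu(dy).
\]
The value of this field at $x=0$ and its Lipschitz constant in $x$ are both bounded by the square-integrable function
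\begin{equation}\label{majorant}
C\big(1+|\dot K_Hu(t)|+\|v(t,\cdot)\|_{L^2(\mu)}\big).
\end{equation}
Hence the equation
\begin{equation}\label{skeleton}
\phi_t=x_0+\int_0^t\bar G_s(\phi_s;u,v)\,ds
\end{equation}
has a unique continuous solution, which we denote by $\Phi(u,v)$.

\begin{prop}\label{stability}
Let $(u,v)\in\h$ and let $u^n\to u$ weakly in $L^2([0,T];\U_1)$.
\begin{itemize}
\item[(i)] Suppose that $(y^n)$ is equidistributed, that $v^n$ two-scale converges to $v$, and that $x^n$ are continuous paths with
\[
x^n_t=x_0+\int_0^tG_s(x^n_s;y^n,u^n,v^n)\,ds+r^n_t,\qquad\|r^n\|_\infty\to0 .
\]
Then $x^n\to\Phi(u,v)$ uniformly.
\item[(ii)] If $v^n\to v$ weakly in $L^2(\pi;\U_2)$, then $\Phi(u^n,v^n)\to\Phi(u,v)$ uniformly.
\end{itemize}
\end{prop}

\begin{proof}
Let $\phi=\Phi(u,v)$. In case (i) put $G^n_t=G_t(\,\cdot\,;y^n,u^n,v^n)$. In case (ii) put $G^n_t=\bar G_t(\,\cdot\,;u^n,v^n)$, $x^n=\Phi(u^n,v^n)$ and $r^n=0$. In both cases $|G^n_t(0)|+\operatorname{Lip}(G^n_t)\le L^n_t$, where $(L^n)$ is bounded in $L^2[0,T]$. Indeed, we can take $L^n=C(1+|y^n|+|\dot K_Hu^n|+|v^n|)$ in case (i), and we use \eqref{majorant} in case (ii). Set
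\[
e^n_t=\int_0^t\big[G^n_s(\phi_s)-\bar G_s(\phi_s;u,v)\big]ds .
\]
Then $|x^n_t-\phi_t|\le\int_0^tL^n_s|x^n_s-\phi_s|\,ds+|e^n_t|+|r^n_t|$, and Gr\"onwall's inequality gives
\[
\|x^n-\phi\|_\infty\le\exp\big(\|L^n\|_1\big)\big(\|e^n\|_\infty+\|r^n\|_\infty\big).
\]
The functions $e^n$ are equicontinuous, because their derivatives are bounded in $L^2$. It therefore suffices to show that $e^n_t\to0$ for each fixed $t$.

In case (ii) this holds because $e^n_t$ is a bounded linear function of $(u^n-u,v^n-v)\in\h$.

In case (i) we treat the three terms of \eqref{G} in turn. For the first, apply \eqref{equi} to $\one_{[0,t]}(s)F(\phi_s,y)$. For the second, the functions $s\mapsto\sigma_1(\phi_s,y^n_s)$ are uniformly bounded, so by \eqref{equi} they converge weakly in $L^2[0,t]$ to $\bar\sigma_1(\phi_s)$. Also $\dot K_Hu^n\to\dot K_Hu$ strongly in $L^2$ by Lemma \ref{compact}, so the integral of the product converges to $\int_0^t\bar\sigma_1(\phi_s)\dot K_Hu(s)\,ds$. For the third, apply two-scale convergence to the rows of $\one_{[0,t]}(s)Q(\phi_s,y)$.
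\end{proof}

\section{Proof of the Large Deviation Principle}\label{proofsec}

Fix a bounded continuous function $h$, let $V_\epsilon$ be as in Lemma \ref{variational}, and set
\[
J(u,v)=\tfrac12\|(u,v)\|_\h^2+h\big(\Phi(u,v)\big),\qquad V=\inf_\h J .
\]
Sections \ref{upper} and \ref{lower} show that $V_\epsilon\to V$. Section \ref{rate} shows that $V=\inf(S_{x_0}+h)$ and that the sublevel sets of $S_{x_0}$ are compact.

\subsection{The Laplace Principle upper bound}\label{upper}

We prove that $\liminf V_\epsilon\ge V$. Choose $\epsilon_n\to0$ along which $V_\epsilon$ tends to its lower limit, and let $a^n=(u^n,v^n)$ attain the minimum in Lemma \ref{variational}. Then $\tex_n\|a^n\|_2^2\le4\sup|h|$, so we may pass to the subsequence of Lemma \ref{subseq}. Fix an outcome for which the conclusions of that lemma hold and \eqref{ode} holds for all $n$. We claim that
\begin{equation}\label{pathwise}
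\liminf_n\big[\tfrac12\|a^n\|_2^2+h(X^n)\big]\ge V .
\end{equation}
We may assume that the left-hand side is finite. Take a subsequence, depending on the outcome, along which it is a limit. After a further extraction, $\|u^n\|_2$ and $\|v^n\|_2$ converge, $u^n$ converges weakly to some $u$, and, by Lemma \ref{riesz}, $v^n$ two-scale converges to some $v$. These limits satisfy $\|(u,v)\|_\h\le\lim\|a^n\|_2$. By Proposition \ref{stability}(i), $X^n\to\Phi(u,v)$. So the left-hand side of \eqref{pathwise} is at least $J(u,v)\ge V$, as claimed.

The bracket in \eqref{pathwise} is bounded below by $-\sup|h|$, and its expectation under $\mathbf P$ is $V_{\epsilon_n}$. Fatou's lemma gives $\liminf V_\epsilon\ge V$.

\subsection{An equivalent form of the rate function and compactness of sublevel sets}\label{rate}

\begin{lem}[cf.\ {\cite[Lemmas 6.1 and 6.2]{GG}}]
For every $\phi\in C([0,T];\X)$,
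\begin{equation}\label{controlform}
S_{x_0}(\phi)=\inf\big\{\tfrac12\|(u,v)\|_\h^2\ :\ \Phi(u,v)=\phi\big\}.
\end{equation}
Consequently $V=\inf(S_{x_0}+h)$. Moreover, the sublevel sets of $S_{x_0}$ are compact.
\end{lem}

\begin{proof}
If $P$ is viable for $\phi$, set
\[
u(t)=\iint u_1\,\Theta(du_1du_2\,|\,y,t)\,\mu(dy),\qquad v(t,y)=\int u_2\,\Theta(du_1du_2\,|\,y,t).
\]
By Jensen's inequality, $\|(u,v)\|_\h^2\le\int(|u_1|^2+|u_2|^2)\,dP$. Also $k_P=\dot K_Hu$ almost everywhere, so \eqref{viableeq} becomes \eqref{skeleton}. Conversely, if $\Phi(u,v)=\phi$, let $\Theta(\cdot\,|\,y,t)$ be the Dirac mass at $(u(t),v(t,y))$. The resulting measure is viable for $\phi$ and has the same cost as $(u,v)$. This proves \eqref{controlform}.

Closed balls of $\h$ are weakly sequentially compact, and $\Phi$ maps weakly convergent sequences to convergent ones by Proposition \ref{stability}(ii). Hence the infimum in \eqref{controlform} is attained whenever it is finite. So $\{S_{x_0}\le r\}$ is the image under $\Phi$ of the closed ball of radius $\sqrt{2r}$, and this image is compact.
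\end{proof}

\subsection{The Laplace Principle lower bound}\label{lower}

We prove that $\limsup V_\epsilon\le V$. By Proposition \ref{stability}(ii), $J$ is continuous for the norm of $\h$. Pairs of bounded continuous functions are dense in $\h$. So it suffices to show that $\limsup V_\epsilon\le J(u,v)$ for every such pair $(u,v)$.

Choose $\epsilon_n\to0$ along which $V_\epsilon$ tends to its upper limit. Let $(X^n,Y^n)$ be the solution of \eqref{model} with $\epsilon=\epsilon_n$, and define the uniformly bounded controls
\[
a^n_t=\big(u(t),\,v(t,Y^n_t)\big).
\]
Pass to the subsequence of Lemma \ref{subseq}. Applying \eqref{equi} to $\psi\cdot v$ and to $|v|^2$, we see that, almost surely, $v(\cdot,Y^n)$ two-scale converges to $v$ and $\|a^n\|_2\to\|(u,v)\|_\h$. By Proposition \ref{stability}(i), $X^n\to\Phi(u,v)$ almost surely. Lemma \ref{variational} and bounded convergence now give
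\[
\limsup_{\epsilon\to0}V_\epsilon\le\lim_n\tex_n\big[\tfrac12\|a^n\|_2^2+h(X^n)\big]=J(u,v).
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Conclusions}\label{concl}

We have proved the LDP of \cite{GG} by an argument that covers degenerate and non-degenerate effective diffusions at once. When $\sigma_1$ depends on the fast variable, it applies to every $H>1/2$, provided that $\eta\ll\epsilon\ll\eta^{2\alpha}$ for some $\alpha\in(1-H,1/2)$. The second of these two restrictions is used only in the last line of the proof of Proposition \ref{remainder}. Removing it altogether, as proposed in \cite[Section 8]{GG}, therefore reduces to proving that proposition without it. We do not address that question here.

\end{document}
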